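\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CM}{\overline{\mathcal{M}}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\CR}{\bar{\partial}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Orbit curves of arbitrary genus]{Orbit curves of arbitrary genus and the action filtration in symplectic field theory}
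\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fabert proved that the genus zero branched covers of a nondegenerate orbit cylinder have algebraic count zero. We prove this in every genus, for every coherent perturbation and in the presence of gravitational descendants. Moreover, we construct a circle-invariant coherent perturbation for which no branched cover of index at most one survives at all. An example shows that nondegeneracy cannot be weakened to the Morse--Bott condition.
\end{abstract}

\maketitle
\tableofcontents

\section*{Main result and summary}

In symplectic field theory (SFT) \cite{EGH}, the punctured holomorphic curves of zero energy are the covers of cylinders over closed Reeb orbits. These \emph{orbit curves} are present for every cylindrical almost complex structure. They often have Fredholm index one, and in that case they are never regular, so that their contribution to the Hamiltonian has to be found by perturbation. O.~Fabert did this in genus zero \cite{F1}. He built an obstruction bundle over the compactified moduli spaces and showed that the zeroes of any coherent transverse section have algebraic count zero. This settles the question for contact homology and rational SFT. The later computations for orbit curves known to us, \cite{F2}, \cite{F3}, \cite{FR}, also concern genus zero.

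The full Hamiltonian counts curves of all genera, and here the method of \cite{F1} meets an obstacle. In genus zero the space of covers is essentially $S^1\times\mathcal{M}_{0,n}$. In positive genus its compactification is singular, curves with ghost components form strata of excess dimension, and the dimension of the cokernel jumps. We prove the following.

\begin{main}
Let $\gamma$ be a simple closed Reeb orbit of a stable Hamiltonian structure, all of whose iterates are nondegenerate, and let $J$ be any compatible cylindrical almost complex structure. Consider the compactified moduli spaces of orbit curves over $\gamma$ of \emph{all genera}, with any number of punctures, and with any number of marked points carrying arbitrary powers of the $\psi$-classes.
\begin{itemize}
\item[(a)] There is a regular coherent perturbation, invariant under a locally free circle action, for which every perturbed moduli space of index at most one is \emph{empty}.
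\item[(b)] For \emph{every} regular coherent perturbation, the algebraic count of every perturbed moduli space of index one is zero.
\end{itemize}
\end{main}

As usual, moduli spaces are taken modulo $\R$-translation, and unbranched cylinders without marked points are left aside. As in \cite{F1}, perturbations live in a finite-dimensional reduction of the Cauchy--Riemann equation. Ours are multivalued, continuous on the compactification, and smooth and transverse on each stratum; see Definition \ref{def:pert}. Part (a) is stronger than the result of \cite{F1} already in genus zero, where the zeroes were only shown to cancel.

It follows that the differential of full SFT strictly decreases the action, provided that the global theory is defined with such perturbations near the orbit curves (Corollary \ref{cor:action}). Like the corresponding statement in \cite{F1}, this consequence is conditional: we do not compare our model with a global construction of SFT such as \cite{I}. The Main Theorem does not depend on any such construction.

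The hypothesis on $\gamma$ cannot be relaxed in the obvious way. In Proposition \ref{prop:MB} we exhibit a Morse--Bott family of orbits over which pairs of pants of zero energy have a nonzero count. Nor does the theorem extend to descendants of one-forms on the target, which are known to be nonzero in general \cite{F2}.

The proof has three steps. First we thicken the singular space of covers by a canonical inhomogeneous term with values in the Hodge bundle. The thickened spaces have strata of the expected dimension and can be cut between levels, and the normal cokernels form a vector bundle over them. Second, we use the rotation of the target cylinder. It is pointed out in \cite{F1} that this $S^1$-action does not lift to the obstruction bundle in general. We show that its double cover always does, compatibly with all breakings, and this gives (a). Third, we join an arbitrary coherent perturbation to the invariant one by a homotopy which moves only one level of a building at a time. An induction on relative Euler classes then gives (b). This step needs neither a smooth structure at the corners nor a comparison of orientations.

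\medskip
\noindent{\bf Remark:} The energy argument for the injectivity of the normal operator, the notion of coherence and the inductive scheme in (b) come from \cite{F1}. Obstruction bundles over rational branched covers were also studied by Hutchings and Taubes \cite{HT}. Our thickening combines inhomogeneous terms as in \cite{RT} with the Abel--Jacobi description of the double ramification cycle in \cite{Ho}, \cite{MW}. It is a global chart in the spirit of \cite{HS}, \cite{CH}. Limits of differentials with exact real part are analysed in \cite{GKN}, and the use of harmonic forms with flat symplectic coefficients goes back to \cite{At}. Multisections, and their use together with a circle action, are taken from \cite{FO}. For periodic Reeb flows a circle action is used to compute SFT in \cite{B} and \cite{I}; we make no such assumption on the flow.

\medskip
After an introductory section fixing the notation, we construct the thickened moduli spaces in section one, and the obstruction bundle with its circle action in section two. Section three contains the proof of the Main Theorem. In section four we treat the action filtration and the Morse--Bott example.

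\setcounter{section}{-1}
\section{Introduction}

\subsection{Symplectic field theory}
Let $V$ be a $(2m-1)$-dimensional manifold with a stable Hamiltonian structure $(\omega,\lambda)$ in the sense of \cite{BEHWZ}, with hyperplane field $\xi=\ker\lambda$ and Reeb vector field $R$. Let $J$ be an $\R$-invariant almost complex structure on $\R\times V$ which satisfies $J\partial_s=R$ and restricts to an $\omega$-compatible complex structure on $\xi$.

We fix a simple closed orbit $\gamma$, parametrized by $t\in S^1=\R/\Z$, and from now on write $\xi$ for the restriction of the hyperplane field to $\gamma$. The linearized Reeb flow defines a connection $\nabla$ on $\xi\to S^1$ which preserves $\omega$. Its holonomy is the linearized return map $\Phi$. Our standing assumption is
\[
\det(\Phi^k-1)\neq0\qquad\text{for all }k\geq1 .
\]
Conley--Zehnder indices $\mu_{CZ}(\gamma^k)$ refer to one fixed trivialization of $\xi$. We identify $\R\times\gamma$ biholomorphically with $\C^*$, in such a way that the positive end is at $\infty$ and the argument is $2\pi t$.

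\subsection{Orbit curves}
A \emph{domain} is a compact nodal Riemann surface $C$, possibly disconnected, with finitely many distinct smooth points of two kinds: \emph{punctures} $z$ with multiplicities $a_z\in\Z\setminus\{0\}$, and \emph{marked points} $p$ with weights $j_p\geq0$. We require that each connected component is stable, contains a puncture and satisfies $\sum a_z=0$. The weight $j_p$ stands for the insertion $\psi^{j_p}$. Isomorphisms preserve multiplicities and weights, but the points are not ordered.

The \emph{type} $\theta$ of $C$ is the topological type of its smoothing, together with these numbers. The domains of type $\theta$ form a compact orbifold $\cD_\theta$, a finite quotient of a product of Deligne--Mumford spaces. Let $\chi$ be the Euler characteristic of the smoothing with its punctures removed, and let $\ell$ be the number of marked points. We set
\begin{gather*}
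r(\theta)=\ell-\chi\geq1,\qquad
\mu(\theta)=\sum_{a_z>0}\mu_{CZ}(\gamma^{a_z})-\sum_{a_z<0}\mu_{CZ}(\gamma^{-a_z}),\\
\ind\theta=(m-3)\chi+\mu(\theta)+2\sum_p(1-j_p).
\end{gather*}
The last number is the Fredholm index, lowered by the degrees of the descendants. An orbit curve with smooth domain $C$ is a meromorphic function with divisor $-\sum a_zz$. The only orbit curve with unstable domain is the unbranched cylinder without marked points, which is regular of index zero.

\subsection{Conventions}
By an \emph{orbispace} we mean a locally compact metrizable space with an atlas of charts $U/G$, where $G$ is a finite group. Bundles, sections and sheaves are the equivariant ones in the charts. Cohomology is sheaf cohomology with coefficients in $\Q$ or in a rank one local system over $\Q$. The moduli spaces of \cite{EGH}, whose punctures are ordered and carry asymptotic markers, are finite orbifold covers of ours. Perturbations pulled back to these covers are automatically independent of orderings and markers.

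\section{Moduli spaces of orbit curves}

\subsection{Thickened branched covers}
For a domain $C$ with dualizing sheaf $\omega_C$, let
\[
H(C)=H^0(C,\omega_C)\ \subset\ \widehat H(C)=H^0\Big(C,\omega_C\big(\textstyle\sum z\big)\Big).
\]
Thus forms in $H(C)$ may have simple poles with opposite residues at the nodes, and forms in $\widehat H(C)$ may also have simple poles at the punctures. Both spaces form vector bundles over $\cD_\theta$.

We need a canonical cut-off function. Remove all nodes, punctures and marked points from $C$, and give the complement its complete hyperbolic metric. Fix $\epsilon>0$ below the Margulis constant. Fix smooth functions $\kappa_1,\kappa_2:[0,\infty)\to[0,1]$ such that $\kappa_1=1$ on $[0,\epsilon/2]$, $\kappa_1=0$ on $[\epsilon,\infty)$, $\kappa_2(0)=1$ and $\kappa_2=0$ on $[1,\infty)$. Put
\[
\rho(x)=\kappa_2\Big(\sum\kappa_1(\text{length})\Big),
\]
where the sum runs over the nontrivial geodesic loops based at $x$. Then $\rho$ is smooth, equals one on the $\epsilon$-thick part and vanishes on the $\epsilon/2$-thin part. In particular it is nonzero on every irreducible component, and it vanishes near all special points, uniformly under degeneration. It depends continuously on $C$ in the $C^\infty_{\rm loc}$-topology, and smoothly along each stratum of $\cD_\theta$. It does not change when a node is cut open into two punctures.

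\begin{definition}\label{def:building}
A \emph{thickened building} $u$ of type $\theta$ consists of the following data.
\begin{itemize}
\item[(i)] A domain $C$ of type $\theta$ and a form $\alpha\in\widehat H(C)$.
\item[(ii)] A partition of the irreducible components into nonempty \emph{levels} $1,\dots,L$, numbered from the top. A node is \emph{horizontal} if its two branches lie in the same level, and \emph{vertical} otherwise.
\item[(iii)] A continuous map $h$ to $\C^*$, defined away from the punctures and vertical nodes and smooth on each component, with
\begin{equation}\label{eq:thick}
\CR h=\rho\,\bar\alpha\,h .
\end{equation}
So $h$ is holomorphic near the special points. We require that it has order $-a_z$ at $z$. At each vertical node we require, for some $k\geq1$, that $h=cx^k+\dots$ on the upper branch and $h=c'y^{-k}+\dots$ on the lower branch, with $c,c'\neq0$.
\item[(iv)] At each vertical node, a \emph{decoration}. This is a ray in the tensor product of the two tangent lines, such that $c/c'>0$ whenever $\partial_x\otimes\partial_y$ lies on it.
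\end{itemize}
The map $h$ is taken up to multiplication by a positive constant on each level.
\end{definition}

Let $\hT_\theta$ be the space of thickened buildings and $\partial\hT_\theta$ the part with $L\geq2$. Let $\cT_\theta\subset\hT_\theta$ be given by $\alpha\in H(C)$, and let $\cT^\circ_\theta\subset\cT_\theta$ be the part with $L=1$. The locus $\alpha=0$ is the space $\CM_\theta$ of buildings of orbit curves in the sense of \cite{BEHWZ}, ghost components included; we have merely omitted the trivial cylinders from each level.

On every irreducible component, $h$ has as many zeroes as poles. Hence the multiplicities $k$ of the vertical nodes are at most $\sum_{a_z>0}a_z$.

\subsection{Compactification}
Let $C_b$, $b\in\Delta$, be a plumbing chart of $\cD_\theta$ centred at $C_0$. Each node $e$ of $C_0$ gives a neck $\{xy=q_e(b),\ |x|,|y|\leq1\}$, and each puncture gives a disc $\{|x|\leq1\}$. We take these regions so small that $\rho$ vanishes on them, and we identify their complements in the various $C_b$ smoothly. Choose a point $p_v$ in this complement on each irreducible component $v$ of $C_0$. To a thickened building with domain $C_b$ we assign the following coordinates:
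\begin{itemize}
\item the pair $(b,\alpha)$;
\item for each $e$, the winding number $k_e\in\Z$ of $h$ along $|x|=1$;
\item for each $e$ with $k_e\neq0$, the argument of $q_e$, which is read off from the decoration if $q_e=0$;
\item the phases $h(p_v)/|h(p_v)|\in S^1$;
\item the relative heights $\log|h(p_v)/h(p_w)|\in[-\infty,\infty]$, which are $\pm\infty$ if the two points lie in different levels.
\end{itemize}
These determine the building, because two solutions of \eqref{eq:thick} with the same divisor on an irreducible component differ by a constant factor. We use them to define the topology.

\begin{proposition}\label{prop:compact}
The space $\hT_\theta$ is an orbispace, and the map $u\mapsto(C,\alpha)$ to the total space of $\widehat H$ is proper. If $u_n\to u$ and $p$ is a nonspecial point on an irreducible component of $u$, then $h_n/|h_n(p)|$ converges in $C^\infty_{\rm loc}$ on that component away from the nodes and punctures.
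\end{proposition}

\begin{proof}
Suppose $(C_n,\alpha_n)\to(C,\alpha)$. We show that a subsequence converges to a thickened building with domain $C$, both in coordinates and in $C^\infty_{\rm loc}$. It then follows that the coordinates have closed image, that $(b,\alpha)$ is proper on this image, and that different charts define the same topology, which proves the proposition. We work in a chart centred at $C$.

Let $\varphi_n=\partial h_n/h_n$. The form $\varphi_n+\rho\bar\alpha_n=dh_n/h_n$ is closed and has exact real part. On the necks and discs $\varphi_n=f_n\,dx/x$ with $f_n$ holomorphic. Let $K$ be the complement of the inner parts $|x|,|y|<1/2$ of the necks and discs, and let $M_n=\max(1,\sup_K|\varphi_n|)$. By the maximum principle $f_n=O(M_n)$, and $\CR\varphi_n$ is bounded with all its derivatives. So a subsequence of $\varphi_n/M_n$ converges in $C^\infty_{\rm loc}$.

Assume that $M_n\to\infty$. Then the limit $\varphi$ is a nonzero holomorphic form with exact real part on each irreducible component. It has no poles at the punctures, and at most simple poles at the nodes, with opposite real residues $\pm\lim k_{e,n}/M_n$. If all residues were zero, $\operatorname{Re}\varphi$ would be the differential of a harmonic function on a closed surface, and $\varphi$ would vanish. So some residue is nonzero. By the residue theorem, the dual graph then contains a directed cycle which leaves each of its vertices through a branch with positive residue. The winding numbers on this cycle tend to infinity, so its nodes are smoothed in $C_n$ for large $n$. The mean value of $\log|h_n|$ over circles changes by $k_{e,n}\log|q_{e,n}|$ across the neck $e$, and by $O(M_n)$ across each component of $K$. Going once around the cycle gives
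\[
\sum_e\frac{k_{e,n}}{M_n}\log|q_{e,n}|=O(1),
\]
which is impossible since every term tends to $-\infty$.

Hence $M_n$ is bounded. After passing to a subsequence, the $k_e$ are constant and all other coordinates converge. The maps $h_n/|h_n(p_v)|$ converge to solutions of \eqref{eq:thick}, and the limits of the relative heights divide the components into ordered levels. On a smoothed neck, the Laurent expansion of $f_n$ gives
\begin{equation}\label{eq:neck}
h_n=c_n\,x^{k}\exp\big(g_n(x)+\tilde g_n(y)\big),\qquad g_n(0)=\tilde g_n(0)=0,
\end{equation}
where $g_n$ and $\tilde g_n$ are holomorphic and uniformly bounded on the unit disc. If $k=0$, the two branches lie in the same level and the limit is continuous at the node. If $k>0$, we substitute $x^k=q_n^ky^{-k}$. This shows that the $y$-branch lies in a lower level, and that the limit of the arguments of $q_n$ satisfies (iv). Nodes which are not smoothed in $C_n$ retain (iii) and (iv) in the limit.
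\end{proof}

\subsection{Strata and faces}
We stratify $\cT^\circ_\theta$ by the topological type of the nodal domain. Let $c$ be the number of connected components of $\theta$, and let $d_\theta=\dim_\R\cD_\theta+2c-1$.

\begin{proposition}\label{prop:strata}
There are finitely many strata. A stratum whose domains have $N$ nodes is a smooth orbifold of dimension $d_\theta-2N$, with isotropy groups of bounded order.
\end{proposition}

\begin{proof}
The pairing $i\int\rho\,\alpha\wedge\bar\alpha'$ is positive definite on $H(C)$. By Serre duality, $\alpha\mapsto[\rho\bar\alpha]$ is therefore an $\R$-linear isomorphism $H(C)\to H^1(C,\cO_C)$. Let $L_\alpha$ be the trivial smooth line bundle with the holomorphic structure $\CR-\rho\bar\alpha$. Then $\alpha\mapsto L_\alpha$ is the universal covering of the group of line bundles of multidegree zero.

A solution $h$ is a meromorphic section of $L_\alpha$ with divisor $-\sum a_zz$. It exists if and only if $L_\alpha\cong\cO_C(-\sum a_zz)$, and it is then unique up to $(\C^*)^c$. So our stratum is a bundle with fibre $(\C^*)^c/\R_{>0}$ over a covering space of a stratum of $\cD_\theta$. Its isotropy groups are contained in those of $\cD_\theta$.
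\end{proof}

A building can be cut between two consecutive levels into an upper part $u_+$ and a lower part $u_-$. The nodes that are cut become punctures. Since $\alpha$ has at most simple poles there and $\rho$ is unchanged, $u_+$ and $u_-$ are again thickened buildings. This is the reason for allowing poles at the punctures. Their types satisfy
\begin{equation}\label{eq:add}
r(\theta)=r(\theta_+)+r(\theta_-),\qquad \ind\theta=\ind\theta_++\ind\theta_- .
\end{equation}
The buildings which admit a cut with given types $\theta_\pm$ form a \emph{face} $F(\theta_+,\theta_-)$. The boundary $\partial\hT_\theta$ is the union of finitely many faces. Levels can only be refined in a limit, so the faces are closed. By Proposition \ref{prop:compact} the cutting map
\[
F(\theta_+,\theta_-)\longrightarrow\hT_{\theta_+}\times\hT_{\theta_-}
\]
is continuous and proper. The map which sends a disconnected building to its connected components is continuous as well.

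We call the connected components of the levels of $u$ its \emph{blocks}. Each block is a connected thickened building with one level.

\section{Obstruction bundle and Fredholm theory}

\subsection{Linearized operator and cokernel}
For $u\in\hT_\theta$ let $t=\frac1{2\pi}\arg h$. The pull-back $t^*\xi$ carries the complex structure $J$ and the symplectic connection $\nabla$. This connection is flat, since it is pulled back from a circle. The \emph{normal operator} is
\[
D_u:W^{1,4}(t^*\xi)\to L^4(\Lambda^{0,1}\otimes t^*\xi),\qquad D_uv=(\nabla v)^{0,1}.
\]
Here we use cylindrical metrics at the punctures and vertical nodes, and $v$ takes the same value on the two branches of each horizontal node.

We use the following standard facts about real Cauchy--Riemann operators with nondegenerate asymptotics \cite{Sch}, \cite{W}. The operator is Fredholm. Its index is $(m-1)\chi+\mu(\theta)$; the contributions of the vertical nodes cancel, and the matching conditions at the horizontal nodes restore the Euler characteristic of the smoothing. Bounded solutions of the equation and of its adjoint decay exponentially on the ends.

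Let $\cO_u$ be the space of smooth $t^*\xi$-valued $(0,1)$-forms $\beta$, defined away from the punctures and nodes, with the following properties:
\begin{itemize}
\item $d^\nabla\beta=0$;
\item $\beta$ is bounded in cylindrical coordinates near all punctures and nodes;
\item at each horizontal node the two residues $\oint\beta$, computed in a flat trivialization, add up to zero.
\end{itemize}

\begin{proposition}\label{prop:coker}
The operator $D_u$ is injective, and $\cO_u$ is the annihilator of its image. In particular, $\dim\cO_u=-(m-1)\chi-\mu(\theta)$ depends only on $\theta$.
\end{proposition}

\begin{proof}
If $D_uv=0$, then $\nabla v$ is of type $(1,0)$, so $\omega(\nabla v\wedge\nabla v)$ is a positive multiple of $|\nabla v|^2$ times the area form. By flatness this two-form is the differential of $\omega(v,\nabla v)$. Stokes' theorem and exponential decay give $\nabla v=0$. Every block has an end, on which $v$ tends to zero. Hence $v=0$.

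The pairing $\int\omega(\beta\wedge\beta')$ is definite on $(0,1)$-forms, and it vanishes between forms of types $(0,1)$ and $(1,0)$. So a $(0,1)$-form $\beta$ of class $L^{4/3}$ annihilates the image if and only if $\int\omega(\beta\wedge\nabla v)=0$ for all $v$. This says that $d^\nabla\beta$ vanishes except for opposite Dirac masses at the horizontal nodes. By elliptic regularity, $\beta$ is then smooth apart from simple poles at these nodes, and it decays on the ends. These are exactly the elements of $\cO_u$.
\end{proof}

We define the \emph{obstruction bundle} by
\[
E_u=H(C)\oplus\cO_u\oplus\cL_u,\qquad \cL_u=\bigoplus_p(T_p^*C)^{\oplus j_p}.
\]
The summand $\cL$ accounts for the descendants, which are represented by zeroes of coherent sections as in \cite{F2}. Comparing the formulas above, we find
\begin{equation}\label{eq:dim}
d_\theta-\rank E=\ind\theta-1 .
\end{equation}

Let us explain why this is the finite-dimensional reduction of the Cauchy--Riemann equation. At an orbit curve with fixed domain, the linearization of $\CR_J$ is $\CR\oplus D_u$. The space $\rho\overline{H(C)}\oplus\rho\,\cO_u$ is a complement to its image, because it pairs nondegenerately with the annihilator. The enlarged equation, which only asks that $\CR_J$ lie in this complement, is therefore regular. The kernel of its linearization consists of the translations of $\C^*$. By the implicit function theorem, its solutions near the orbit curve within a stratum are precisely the points of $\cT^\circ_\theta$, and on them $\CR_J=(\rho\bar\alpha,0)$. In genus zero $H(C)=0$ and $\cT_\theta=\CM_\theta$, and $\cO$ is the cokernel bundle of \cite{F1}.

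\subsection{Linear gluing}

\begin{proposition}\label{prop:bundle}
With the topology of $C^\infty_{\rm loc}$-convergence, the spaces $\cO_u$ form a vector bundle over $\hT_\theta$, which is smooth on each stratum of $\cT^\circ_\theta$. On each face it is the sum of the pull-backs of the bundles over $\hT_{\theta_\pm}$. The same holds for a smooth family of complex structures on $\xi$.
\end{proposition}

\begin{proof}
Work near a building $u$, in a chart centred at its domain, and trivialize $\xi$ unitarily. On a smoothed neck $[-T,T]\times S^1$, with coordinates $(s,\vartheta)$, write $\beta=b\,ds-J b\,d\vartheta$. By \eqref{eq:neck}, the map $t$ differs in $C^1$ from an affine map $k\vartheta+t_0$ by $O(e^{-2\pi(T-|s|)})$. Hence $d^\nabla\beta=0$ takes the form
\[
\partial_sb+Ab=Sb,\qquad \|S(s)\|\leq {\rm const}\cdot e^{-2\pi(T-|s|)} .
\]
Here $A$ is the self-adjoint operator $-J\nabla_\vartheta$ on $L^2(S^1)$ along the loop $k\vartheta+t_0$, and the constant is uniform near $u$. Shorten the neck by a fixed amount so that $\int\|S(s)\|\,ds\leq1/2$, and keep the notation $T$. Apply variation of constants, forwards to the nonnegative spectral part of $b$ and backwards to the negative part. This gives
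\begin{equation}\label{eq:est}
\sup_s\|b(s)\|\leq2\big(\|b(-T)\|+\|b(T)\|\big).
\end{equation}
On a half-cylinder, at a puncture or an unsmoothed node, the same estimate holds for bounded $b$ with only one boundary term, since the negative spectrum stays away from zero.

Let $K$ be a fixed compact part of the domain whose interior contains the complement of the shortened necks and half-cylinders. By \eqref{eq:est}, restriction to $K$ embeds $\cO_{u'}$ into one fixed Hilbert space $L^2(K)$, for all $u'$ near $u$. Let $u_n\to u'$, and let $\beta_n\in\cO_{u_n}$ be unit vectors. By interior elliptic estimates and \eqref{eq:est}, a subsequence converges in $C^\infty_{\rm loc}$ to a closed $(0,1)$-form which is bounded on all ends. At a horizontal node its residues are opposite, by Stokes' theorem on the neck. So the limit is a unit vector of $\cO_{u'}$.

Since all these subspaces have the same dimension, $\cO_{u_n}\to\cO_{u'}$ in the Grassmannian of $L^2(K)$. Thus they form a vector bundle. On a stratum it is the cokernel bundle of a smooth family of injective Fredholm operators, hence smooth. The splitting on the faces holds by definition, since no matching condition is imposed at vertical nodes. An additional parameter in $J$ does not affect the argument.
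\end{proof}

Consequently $E$ is a vector bundle over $\hT_\theta$. On each face it contains the subbundle $E_{u_+}\oplus E_{u_-}$, which is defined by the vanishing of the residues of the $H$-component at the nodes that are cut.

\subsection{The circle action}
The group $\TT=\R/2\Z$ acts on $\hT_\theta$ by $h\mapsto e^{2\pi ic}h$. The stabilizers are finite, of bounded order, because the domains have finite automorphism groups. The action commutes with cutting, and it lifts trivially to $H$ and $\cL$.

\begin{lemma}\label{lem:log}
The rotation action of $\TT$ on $S^1$ lifts to an action on $\xi$ which preserves $\omega$, $\nabla$ and some compatible complex structure $J_0$.
\end{lemma}

\begin{proof}
Let $W$ be the fibre over $0$. Let $\iota$ be $-1$ on the generalized eigenspaces of $\Phi$ with negative real eigenvalues, and $+1$ on the sum of the others. These two subspaces are symplectically orthogonal, so $\iota$ is a symplectic involution commuting with $\Phi$. The matrix $\iota\Phi$ has no eigenvalue in $(-\infty,0]$. Its principal logarithm $X$ is therefore real, lies in $\mathfrak{sp}(W)$, and commutes with $\iota$ and $\Phi$.

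Write $\xi=(\R\times W)/\big((t+1,w)\sim(t,\Phi w)\big)$, with $\nabla$ induced by the trivial connection, and put
\[
T_c(t,w)=(t+c,e^{-cX}w).
\]
This is an action of $\R$ preserving $\omega$ and $\nabla$. We have $T_1(t,w)\sim(t,\Phi e^{-X}w)=(t,\iota w)$, so $T_2$ is the identity. As $\TT$ is compact, there is an invariant metric, and its polar decomposition with respect to $\omega$ gives $J_0$.
\end{proof}

\begin{proposition}\label{prop:action}
For every $J$, the action of $\TT$ lifts to the bundles $E$ over all $\hT_\theta$. The lift is smooth on the strata, and it is compatible with the decomposition of a building into blocks.
\end{proposition}

\begin{proof}
If $J=J_0$ along $\gamma$, then $\beta\mapsto T_c\beta$ is such a lift. In general, join $J_0$ to $J$ by a smooth path $J_\tau$, $\tau\in[0,1]$, and let $\cO^\tau$ be the corresponding bundles. It suffices to find a continuous family of isomorphisms $\Psi_\tau:\cO^0\to\cO^\tau$ with $\Psi_0=1$ which are smooth on the strata and are direct sums over the blocks. We then transport the action by $\Psi_1$.

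We argue by induction on $r(\theta)$. For disconnected $\theta$ we take the sum over the components. For connected $\theta$ the family is prescribed on $\partial\hT_\theta$.

Any such family extends from a closed subset $Y$. Indeed, by homotopy invariance of vector bundles there is some global family $\Psi'_\tau$ with $\Psi'_0=1$. Extend $g_\tau=(\Psi'_\tau)^{-1}\Psi_\tau$ from $Y$ to a global family of endomorphisms with $g_0=1$. These are invertible for all $\tau$ over a neighbourhood $U$ of $Y$. If $\phi$ is a cut-off function supported in $U$ and equal to one on $Y$, then $\Psi'_\tau\, g_{\phi\tau}$ is an extension.

We use this to add the strata of $\cT^\circ_\theta$ one at a time, in order of decreasing number of nodes. On each new stratum we replace the extension by a smooth approximation, with an error that tends to zero at the frontier. Finally we extend to all of $\hT_\theta$.
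\end{proof}

\section{Perturbation theory and Euler classes}

\subsection{Multisections}
A \emph{multisection} of degree $N$ of a vector bundle $E$ over an orbispace is a continuous section $\sigma$ of the fibrewise symmetric power $\Sym^NE$. The $N$ vectors in $\sigma(x)$ are its \emph{branches} at $x$. We identify $\sigma$ with the multisections obtained by repeating all branches equally often. A \emph{zero} is a point at which some branch vanishes. The product $\sigma\times\sigma'$ is the multisection of $E\oplus E'$ whose branches are all pairs of branches. Over a smooth orbifold we call $\sigma$ \emph{transverse} if it is locally given by smooth sections transverse to zero.

We do not ask in general that the branches be locally given by continuous sections. So multisections which agree on the overlaps of a finite closed cover can be glued.

\begin{lemma}\label{lem:ext}
A multisection over a closed subset extends to the whole orbispace.
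\end{lemma}

\begin{proof}
Let a finite group $G$ act orthogonally on $\R^d$. Triangulate the unit sphere of $(\R^d)^N$ invariantly under $G$ and the symmetric group. This exhibits $\Sym^N\R^d$ as the open cone over a finite $G$-simplicial complex. It is therefore an equivariantly contractible $G$-ANR, hence an absolute extensor for metrizable $G$-spaces. Now extend successively over a locally finite closed cover by sets lying in charts over which $E$ is equivariantly trivial.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $E$ be a smooth Euclidean bundle over a smooth orbifold $S$ with isotropy groups of bounded order. For every multisection $\sigma$ and every continuous function $\epsilon>0$, there is a transverse multisection whose branches at each point $x$ can be matched with those of $\sigma$ up to distance $\epsilon(x)$.
\end{lemma}

\begin{proof}
We first collapse clusters of branches, a device familiar from Almgren's theory \cite{DS}. Let $N$ be the degree, and let $\eta$ be a smooth function with $0<\eta\leq\epsilon/10N$. Given branches $e_1,\dots,e_N$, let $d_{ik}$ be the minimum, over all chains of branches from $e_i$ to $e_k$, of the length of the longest step. Fix a continuous $\phi:[0,\infty)\to[0,1]$ equal to one on $[0,1]$ and to zero on $[2,\infty)$, and put
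\[
e_i'=\sum_k\phi(d_{ik}/\eta)\,e_k\Big/\sum_k\phi(d_{ik}/\eta).
\]
Then $|e_i'-e_i|\leq2N\eta$. Since $d$ satisfies the ultrametric inequality, $|e_i-e_l|\leq\eta$ implies $e_i'=e_l'$.

Choose a Riemannian metric on $S$ and a metric connection on $E$. Fix $x$ and a branch $e$ of $\sigma(x)$. For $y$ in a small ball around $x$, the branches of $\sigma(y)$ can be matched with the parallel transports of those of $\sigma(x)$ up to distance $\eta/4$. Pick a branch of $\sigma(y)$ within $\eta/4$ of the transport of $e$, and let $f_e(y)$ be its primed value. By the previous paragraph, $f_e(y)$ does not depend on the choice, is continuous in $y$, and does not change when $(x,e)$ is varied slightly. Average $f_e$ over the ball, using parallel transport and a smooth kernel. As $x$ varies, the $N$ averages form a multisection which is locally given by smooth sections. For small enough balls it lies within $3N\eta$ of $\sigma$.

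Transversality is now obtained as in \cite{FO}. Cover $S$ by $\dim S+1$ locally finite families of pairwise disjoint charts. In each chart add, as new independent branches, the orbit under the chart group of a small constant vector multiplied by a cut-off function. The degree remains finite because the groups have bounded order. By Sard's theorem, almost every choice of these vectors makes all branches transverse.
\end{proof}

\subsection{Gluing compatibility}

\begin{definition}\label{def:pert}
A \emph{perturbation} $\nu$ assigns to each type $\theta$ a multisection of $E$ over $\hT_\theta$ whose $H$-component is bounded. The \emph{perturbed moduli space} $\CM^\nu_\theta$ is the zero set of the multisection
\[
\sigma_\nu=(\alpha,0,0)-\nu\qquad\text{over }\cT_\theta .
\]
The perturbation is \emph{coherent} if $\nu(u)=\nu(u_1)\times\dots\times\nu(u_b)$ for every building $u$ with blocks $u_1,\dots,u_b$, under the inclusion $\bigoplus E_{u_i}\subset E_u$. It is \emph{regular} if, for connected $\theta$, the multisection $\sigma_\nu$ is transverse on every stratum of $\cT^\circ_\theta$. It is \emph{admissible} if $\sigma_\nu$ has no zeroes in $\cT^\circ_\theta$ for connected $\theta$ with $\ind\theta\leq0$.
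\end{definition}

By Proposition \ref{prop:compact}, $\CM^\nu_\theta$ is compact. By \eqref{eq:dim}, regular perturbations are admissible.

Let $\nu$ be coherent. Its $H$-component has no residues at the vertical nodes, so the same holds for $\alpha$ at every zero. Hence \emph{a building is a zero if and only if each of its blocks is a zero}. Together with \eqref{eq:add} this gives the following.

\begin{lemma}\label{lem:blocks}
If $\nu$ is coherent and admissible and $u\in\CM^\nu_\theta$ has $b$ blocks, then $\ind\theta\geq b$.\qed
\end{lemma}

By the slice theorem, the quotient $\hT_\theta/\TT$ is again an orbispace, and $E$ descends to it by Proposition \ref{prop:action}. We construct all our perturbations with the following result.

\begin{proposition}\label{prop:extend}
A multisection of $E$ over $\partial\hT_\theta$ with bounded $H$-component extends to a multisection $\nu$ over $\hT_\theta$ with bounded $H$-component, such that $\sigma_\nu$ is transverse on all strata of $\cT^\circ_\theta$. The same holds over $\hT_\theta/\TT$. It also holds over $\hT_\theta\times[0,r]$, with values prescribed over $\partial\hT_\theta\times[0,r]$ and $\hT_\theta\times\{0,r\}$, and with transversality on the strata of $\cT^\circ_\theta\times(0,r)$.
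\end{proposition}

\begin{proof}
Add the strata in order of decreasing number of nodes, so that the set on which $\nu$ is defined is always closed. At each step, extend by Lemma \ref{lem:ext}, and retract the $H$-component radially onto a ball bundle containing the previous values. Then apply Lemma \ref{lem:trans} to $\sigma_\nu$ on the new stratum, with an error which is bounded and tends to zero at the frontier. After the last stratum, extend and retract once more.
\end{proof}

\begin{theorem}\label{thm:A}
There is a regular, coherent, $\TT$-invariant perturbation $\nu^0$. If $u\in\CM^{\nu^0}_\theta$ has $b$ blocks, then $\ind\theta\geq2b$. In particular, $\CM^{\nu^0}_\theta$ is empty whenever $\ind\theta\leq1$.
\end{theorem}

\begin{proof}
We use induction on $r(\theta)$. For disconnected $\theta$ we take the product over the components. For connected $\theta$, coherence prescribes $\nu^0$ on $\partial\hT_\theta$. On each face, the prescribed value is the pull-back of a product under the cutting map. It is therefore continuous, and it is $\TT$-invariant by Proposition \ref{prop:action}. The prescriptions agree on the intersections of faces, since each is the product over the blocks. Extend by Proposition \ref{prop:extend} over $\hT_\theta/\TT$.

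The pull-back to $\hT_\theta$ is transverse on all strata. By \eqref{eq:dim}, the strata of $\cT^\circ_\theta/\TT$ have dimension at most $\rank E+\ind\theta-2$. So every block of a zero has index at least two.
\end{proof}

This proves part (a) of the Main Theorem.

\subsection{Euler classes}
Let $E\to X$ be a bundle of rank $d$ with rational orientation sheaf $\oo$ and Thom class $U$. Let $\sigma$ be a multisection of degree $N$ with zero set $Z$. Let $\tilde X$ be the space of tuples $(x,e_1,\dots,e_N)$ which list the branches of $\sigma(x)$ in some order, and let $\tilde Z$ be the preimage of $Z$. The symmetric group acts on $\tilde X$ with quotient $X$. So pull-back identifies $H^d_Z(X;\oo)$ with the invariant part of $H^d_{\tilde Z}(\tilde X;\oo)$. We define the \emph{Euler class}
\[
e(\sigma)\in H^d_Z(X;\oo)
\]
as the class corresponding to $\frac1N\sum_ie_i^*U$. Like the Thom class, it is natural under pull-back and multiplicative under products. If $Z$ is compact, we also regard it as a compactly supported class on any open set containing $Z$.

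In positive genus a face is larger than the product of the two thickened spaces, because $\alpha$ may have residues at the vertical nodes. The next lemma takes care of this excess.

\begin{lemma}\label{lem:excess}
Let $E'\subset E$ be a subbundle, and let $\sigma$ be a multisection with compact zero set, all of whose branches have the same image $\sigma''$ in $E/E'$. Let $P$ be the zero set of $\sigma''$, so that $\sigma|_P$ is a multisection of $E'$. If $e(\sigma|_P)$ vanishes in $H_c^*(P)$, then $e(\sigma)$ vanishes in $H_c^*(X)$.
\end{lemma}

\begin{proof}
Split $E=E'\oplus E/E'$ and write $\sigma=\sigma'\times\sigma''$. Let $Z'$ be the zero set of $\sigma'$. For a closed set $Y$, let $\Q_Y$ be the constant sheaf on $Y$ extended by zero. The classes $e(\sigma')$ and $e(\sigma'')$ are morphisms $\Q_{Z'}\to\oo'[d']$ and $\Q_P\to\oo''[d'']$ in the derived category of sheaves on $X$. Their product is the composition
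\[
\Q_{Z'\cap P}=\Q_{Z'}\otimes\Q_P\longrightarrow\oo'[d']\otimes\Q_P\longrightarrow\oo'\otimes\oo''[d'+d''].
\]
Apply $H_c^0$, and follow the element $1\in H^0_c(Z'\cap P)$. Its image under the first arrow is $e(\sigma|_P)$, and its image under the composition is $e(\sigma)$.
\end{proof}

Let $\nu$ be coherent and admissible, and let $\ind\theta=1$. By Lemma \ref{lem:blocks}, the compact set $\CM^\nu_\theta$ lies in $\cT^\circ_\theta$, and it is empty if $\theta$ is disconnected. So we obtain a class in the top degree,
\[
e(\theta,\nu)=e(\sigma_\nu)\in H_c^{d_\theta}(\cT^\circ_\theta;\oo).
\]

\begin{theorem}\label{thm:B}
For every coherent admissible perturbation $\nu$ and every type $\theta$ of index one, $e(\theta,\nu)=0$.
\end{theorem}

\begin{proof}
Let $\nu^0$ be the perturbation from Theorem \ref{thm:A}.

\emph{Step 1: a homotopy which moves one level at a time.} For every type $\kappa$, connected or not, we construct a multisection $\nu_\tau$ over $\hT_\kappa\times\R$, with bounded $H$-component and the following properties.
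\begin{itemize}
\item[(1)] $\nu_\tau=\nu^0$ for $\tau\leq0$, and $\nu_\tau=\nu$ for $\tau\geq r(\kappa)$.
\item[(2)] If $u$ has levels $u_1,\dots,u_L$ of types $\kappa_1,\dots,\kappa_L$, then
\[
\nu_\tau(u)=\prod_{i=1}^L\nu_{\tau-r(\kappa_1)-\dots-r(\kappa_{i-1})}(u_i).
\]
\item[(3)] If $\ind\kappa<0$, then $\sigma_{\nu_\tau}$ has no zeroes for any $\tau$.
\end{itemize}
We do not require $\nu_\tau$ to be a product over the components of a level.

We use induction on $r(\kappa)$. On a face, (2) prescribes the continuous multisection $\nu_\tau(u_+)\times\nu_{\tau-r(\kappa_+)}(u_-)$. These prescriptions agree with each other, and they agree with (1) because $\nu^0$ and $\nu$ are coherent. Extend over $\hT_\kappa\times[0,r(\kappa)]$ by Proposition \ref{prop:extend}.

Consider a zero $(u,\tau)$ with $L\geq2$ levels. As before, each level is a zero of its own factor in (2). The $i$-th factor varies only while $\tau$ runs through an open interval of length $r(\kappa_i)$, and these intervals are disjoint. So all levels but at most one carry $\nu^0$ or $\nu$, and these have index at least one by Lemma \ref{lem:blocks}. The remaining level has index at least zero, by (3) for smaller types. Hence
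\begin{equation}\label{eq:L}
\ind\kappa\geq L-1 .
\end{equation}
If $\ind\kappa<0$, there are thus no zeroes with $L\geq2$. By Lemma \ref{lem:blocks} there are none with $\tau\notin(0,r(\kappa))$. The strata of $\cT^\circ_\kappa\times(0,r(\kappa))$ have dimension at most $\rank E+\ind\kappa$, so by transversality they contain no zeroes either. This proves (3).

\emph{Step 2: the zeroes on the boundary.} We now prove the theorem by induction on $r=r(\theta)$. Let $\sigma$ be the multisection $\sigma_{\nu_\tau}$ over $\cT_\theta\times[0,r]$. Its zero set is compact.

By \eqref{eq:L}, a zero $(u,\tau)$ with $u\notin\cT^\circ_\theta$ has exactly two levels. Let $\theta_\pm$ be their types, and put $r_+=r(\theta_+)$. If $\tau\leq r_+$, the lower level carries $\nu^0$ and has index at least two by Theorem \ref{thm:A}. The upper level has index at least zero, which contradicts $\ind\theta=1$. So $\tau>r_+$, and the upper level carries $\nu$. Lemma \ref{lem:blocks} excludes $\tau=r$. We conclude that
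\[
r_+<\tau<r,\qquad\ind\theta_+=1,\qquad\ind\theta_-=0 .
\]
For each face with these indices, let $W$ be the set of its two-level buildings which lie in $\cT_\theta$. It is open in $\cT_\theta\setminus\cT^\circ_\theta$, its complement being the union of the other faces. The restriction of $\sigma$ to $W\times(r_+,r)$ has compact zero set, so it defines a class $e_W\in H_c^{d_\theta}(W\times(r_+,r);\oo)$.

\emph{Step 3: $e_W=0$.} Let $E'=E_{u_+}\oplus E_{u_-}$. All branches of $\nu_\tau$ lie in $E'$. So all branches of $\sigma$ have the same image in $E/E'$, given by the residues of $\alpha$ at the vertical nodes. Let $P\subset W$ be the locus where these residues vanish. It is the preimage of $\cT^\circ_{\theta_+}\times\cT^\circ_{\theta_-}$ under the cutting map, so we have a proper map
\[
P\times(r_+,r)\longrightarrow\cT^\circ_{\theta_+}\times\big(\cT^\circ_{\theta_-}\times(0,r(\theta_-))\big).
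\]
By (2), the restriction of $\sigma$ to $P\times(r_+,r)$ is the pull-back of $\sigma_\nu\times\sigma_{\nu_\tau}$ under this map. The first factor has compact zero set in $\cT^\circ_{\theta_+}$. The second has compact zero set in $\cT^\circ_{\theta_-}\times(0,r(\theta_-))$, by \eqref{eq:L} and Lemma \ref{lem:blocks}, because $\ind\theta_-=0$. The compactly supported Euler class of this restriction is therefore the pull-back of
\[
e(\theta_+,\nu)\times e(\sigma_{\nu_\tau}).
\]
The first factor vanishes by the induction hypothesis. Lemma \ref{lem:excess} now gives $e_W=0$.

\emph{Step 4: conclusion.} Let $B$ be the complement of $\cT^\circ_\theta\times(0,r)$ in $\cT_\theta\times[0,r]$, and put $d=d_\theta$. The class $e(\sigma|_B)\in H_c^d(B;\oo)$ extends to $\cT_\theta\times[0,r]$. So it lies in the kernel of the connecting homomorphism
\[
\delta:H_c^d(B;\oo)\longrightarrow H_c^{d+1}\big(\cT^\circ_\theta\times(0,r);\oo\big)\cong H_c^d(\cT^\circ_\theta;\oo).
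\]
By Step 2 and Theorem \ref{thm:A}, the zeroes in $B$ lie in the disjoint open subsets $\cT^\circ_\theta\times\{r\}$ and $W\times(r_+,r)$ of $B$. Hence $e(\sigma|_B)$ is the sum of the extensions by zero of $e(\theta,\nu)$ and of the classes $e_W$, and the latter vanish. On classes coming from $\cT^\circ_\theta\times\{r\}$, the map $\delta$ is the identity up to sign. Thus $e(\theta,\nu)=0$.
\end{proof}

\begin{proof}[Proof of part {\rm(b)} of the Main Theorem]
Let $\nu$ be regular and coherent, and let $\theta$ be connected of index one. By Proposition \ref{prop:strata} and \eqref{eq:dim}, the zeroes are finite in number and lie in the stratum $\cT^{\rm sm}$ of smooth domains. The other strata have dimension at most $d_\theta-2$, so
\[
H_c^{d_\theta}(\cT^{\rm sm};\oo)\longrightarrow H_c^{d_\theta}(\cT^\circ_\theta;\oo)
\]
is an isomorphism. By Theorem \ref{thm:B}, $e(\sigma_\nu)$ therefore vanishes already in $H_c^{d_\theta}(\cT^{\rm sm};\oo)$.

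Pass to the finite cover with ordered points and asymptotic markers. It is oriented, being a circle bundle over a complex orbifold, and the coherent orientations of \cite{BM} orient $E$ over it. The algebraic count is the sum of the signs of the zeroes of the local branches, weighted by the reciprocals of the degree and of the order of the isotropy group. This is the value of the pulled-back Euler class on the fundamental class, so it is zero.
\end{proof}

The proof shows that the count vanishes on each connected component of this cover separately, and for any choice of orientations.

\section{Consequences}

\subsection{Action filtration on full symplectic field theory}
Let $V$ be closed, with all closed Reeb orbits nondegenerate. Let $\mathbf H$ be the Hamiltonian of \cite{EGH} without differential forms, which counts connected curves of index one and arbitrary genus.

\begin{corollary}\label{cor:action}
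Assume that $\mathbf H$ is defined by a perturbation scheme which, near the orbit curves, is given by regular coherent perturbations in the sense of Definition \ref{def:pert}. Then only moduli spaces of strictly positive $\omega$-energy contribute to $\mathbf H$. If $V$ is a contact manifold, every monomial $\hbar^{g-1}q^{\Gamma^-}p^{\Gamma^+}$ of $\mathbf H$ has strictly larger total period in $\Gamma^+$ than in $\Gamma^-$. Hence the differential of full SFT strictly decreases the action filtration, in which $q_\gamma$ and $p_\gamma$ have the period of $\gamma$ and its negative as their actions.
\end{corollary}

\begin{proof}
The $\omega$-energy is nonnegative and constant on each moduli space. A connected curve of zero energy is either constant or an orbit curve over a single simple orbit \cite[Lemma 5.4]{BEHWZ}. Constant curves and unbranched cylinders have even index. The remaining curves have count zero by the Main Theorem. In the contact case, Stokes' theorem identifies the energy with the difference of the total periods.
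\end{proof}

\subsection{Morse--Bott families}
Finally we show that the theorem has no analogue for Morse--Bott orbits. The question is local near the family of orbits, and so is our example.

\begin{proposition}\label{prop:MB}
There is a symplectic mapping torus with a two-torus $S$ of simple closed orbits, Morse--Bott for all iterates, with the following property. The moduli space of spheres of zero energy with one positive end of multiplicity $3$ and negative ends of multiplicities $1$ and $2$ is the closed manifold $S^1\times S$, and it is cut out cleanly. Its obstruction bundle $\cO$ is oriented of rank two, and
\[
\int_{S^1\times S}e(\cO)\wedge\zeta=\pm1
\]
for some $\zeta\in H^1(S;\Z)$. So these curves have a nonzero rigid count for every perturbation.
\end{proposition}

\begin{proof}
Let $Q=(\R/2\pi\Z)\times\C$, and consider the diffeomorphism
\[
(\phi,w)\mapsto(\phi,a(\phi)w),\qquad a(\phi)=2e^{i\phi}.
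\]
It preserves $d\phi$, so its cotangent lift descends to $T^*Q/\Z\,d\phi$. Let $\eta\in\R/\Z$ be the momentum of $\phi$. The fixed set of every iterate is the torus $S$ with coordinates $(\phi,\eta)$. Along $S$ the derivative is the identity on $TS$, and it is $a\oplus\bar a^{-1}$ on the normal space $\C\oplus\C$. So the mapping torus is Morse--Bott. Along each orbit the normal bundle is a sum $\Lambda\oplus\Lambda'$ of flat Lagrangian subbundles, where $\Lambda$ is a complex line bundle with holonomy $a(\phi)$. Choose $J$ so that it preserves $TS$ and the normal bundle, and is constant on $TS$.

The curves in question are the maps $h(z)=cz(z-1)^2$, $c\in\C^*$, over the points of $S$. Their domain $\Sigma$ is a pair of pants, which cannot degenerate. So the moduli space is $S^1\times S$. In the directions of the orbit cylinder and of $TS$, with the ends free to move in $S$, the linearized operator is surjective, with kernel tangent to the space of these maps. The normal operator is injective by Proposition \ref{prop:coker}. Conley--Zehnder indices are linear under iteration when no eigenvalue lies on the unit circle, so its cokernel $\cO$ has rank two.

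Write $\beta\in\cO$ as $\beta_1+\beta_2$ with values in $\Lambda$ and $\Lambda'$. We claim that $\beta\mapsto[\beta_1]$ is an isomorphism onto $H^1(\Sigma;t^*\Lambda)$, which is a complex line because $\chi(\Sigma)=-1$. Suppose $\beta_1=\nabla v$. Then $v$ decays exponentially, since the covariant derivative around each end is invertible. Therefore
\[
\int\omega(\beta\wedge\beta)=2\int\omega(\nabla v\wedge\beta_2)=0,
\]
and so $\beta=0$. The claim follows by comparing dimensions.

Now fix $\eta$. As the argument of $c$ increases, parallel transport in $\Lambda$ identifies the lines $H^1(\Sigma;t^*\Lambda)$ with one another. After a full turn, this identification is multiplication by $a(\phi)^{\pm1}$. Over the torus with coordinates $(\arg c,\phi)$, the bundle $\cO$ is thus the complex line bundle with clutching function $a^{\pm1}$, which has degree $\pm1$. We may take $\zeta=[d\eta]$. Since the moduli space is closed, the resulting number does not depend on the perturbation.
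\end{proof}

\end{document}
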